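\documentclass{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\wP}{\widetilde P}
\newcommand{\wA}{\widetilde A}

\begin{document}

\title{A short proof of the general caloron correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}


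\begin{abstract}
We give a short proof of the caloron correspondence of Hekmati, Murray and Vozzo, which relates $G$-bundles with connection over a fibration to bundles with connection and Higgs field over its base. The connection and Higgs field are identified with two linear maps whose composite is the $G$-connection. One argument covers fibrations and products, with or without framings.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Garland and Murray \cite{GM} observed that an instanton on $\RR^3 \times S^1$ can be read as a monopole on $\RR^3$ whose structure group is a loop group. The geometry behind this, known as the caloron correspondence, was developed for products $M \times S^1$ in \cite{MS, MV1} and for circle bundles in \cite{BV, MV2}. Later accounts of these two cases can be found in \cite{Sch} and \cite{Mic}. Hekmati, Murray and Vozzo \cite{HMV} proved the general form. For a fibration $Y \to M$ with compact fibre $X$ and a chosen connection, it converts a $G$-bundle $\wP \to Y$ with connection, modelled on $Q \to X$ along the fibres, into an $\Aut(Q)$-bundle $P \to M$ with connection and Higgs field, and conversely.

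Their proof, the only one we know for general $X$, rests on the fact that $\Aut(Q)$ is an extension of a diffeomorphism group by the gauge group. It first establishes correspondences for bundles and for invariant connections under group extensions, and applies these to a gauge group bundle pulled back from a mapping space. Further calculations identify the Higgs field, show that the inverse formula descends to a connection, and check both composites.

Here we work instead with the fibre bundle $\wP \to M$, whose fibre is $Q$ and whose frame bundle is $P$. If $V\wP$ is its vertical tangent bundle, then a connection on $P$ is a $G$-equivariant projection $v \colon T\wP \to V\wP$ and a Higgs field is a connection form $\varphi$ defined only on $V\wP$. The corresponding $G$-connection is the composite
$$
T\wP \xrightarrow{\ v\ } V\wP \xrightarrow{\ \varphi\ } \fg ,
$$
and bijectivity is a few lines of linear algebra. The group extension and the intermediate bundles do not appear, and descent needs no separate verification.

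The ingredients have precedents. The bundle constructions and the final formulas are those of \cite{HMV}. That connections on a fibre bundle with compact fibre are principal connections on its nonlinear frame bundle is part of Michor's theory \cite{Michor}, \cite[\S 44]{KM}; we prove the equivariant version we need. The view of a Higgs field as a family of connections on the fibres comes from \cite{HMV} and is stressed in \cite{Mic}. The two operations in Proposition \ref{prop:factor} are known for general composite fibre bundles \cite[\S 4.3.4]{GMS}. Our contribution is to show that these observations suffice for the whole correspondence.

Section \ref{sec:description} describes the four cases and Section \ref{sec:construction} proves them for bundles. Connections are added in Section \ref{sec:connections}. Theorems \ref{thm:fibration} and \ref{thm:product} contain the main results of \cite{HMV}, namely Theorems 4.8--4.11 there and the fact that the two transforms are mutually inverse. Theorem \ref{thm:framed} gives the framed versions, which \cite{HMV} leaves to the reader.

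\section{The four caloron correspondences}
\label{sec:description}

Throughout, $G$ is a finite-dimensional Lie group with Lie algebra $\fg$, $X$ is a compact connected manifold and $Q \to X$ is a principal $G$-bundle with a basepoint $q_0$ over $x_0$. The base $M$ may be any Fr\'echet manifold. The projection of a $G$-bundle is always written $\pi$, and $\bar f$ is the map of bases covered by an equivariant map $f$.

Let $\Aut(Q)$ be the group of $G$-equivariant diffeomorphisms of $Q$ and $\cG$ the subgroup covering $\id_X$. Let $\Aut_0(Q)$ and $\cG_0$ be their stabilisers of $q_0$. We write $H$ for any one of these groups and $\bar H$ for its image in $\Diff(X)$:
$$
\begin{array}{l|ll}
\text{case} & H & \bar H \\ \hline
\text{unframed fibration} & \Aut(Q) & \Diff^Q(X) \\
\text{unframed product} & \cG & 1 \\
\text{framed fibration} & \Aut_0(Q) & \Diff_0^Q(X) \\
\text{framed product} & \cG_0 & 1
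\end{array}
$$

Fix a bundle $Y \to M$ with fibre $X$ and structure group $\bar H$. Thus each fibre $Y_m$ has a distinguished $\bar H$-orbit of diffeomorphisms $X \to Y_m$, called {\em frames}, and $Y$ has local trivialisations consisting of frames. In the product cases this means that $Y = M \times X$, the only frame at $m$ being $x \mapsto (m,x)$. In the framed cases all frames at $m$ send $x_0$ to the same point $s(m)$. A $G$-bundle $\wP \to Y$ is then required to carry a {\em framing}, that is, a smooth lift $\tilde s \colon M \to \wP$ of the section $s$. We write $\wP_m$ and $\wP_U$ for the parts of $\wP$ over $m \in M$ and $U \subset M$.

\begin{definition}
A {\em frame} of $\wP$ at $m$ is a smooth equivariant map $f \colon Q \to \wP_m$ which covers a frame of $Y$ and, in the framed cases, sends $q_0$ to $\tilde s(m)$. The bundle $\wP$ has {\em type $Q$} if every frame of $Y$ is covered by a frame of $\wP$.
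\end{definition}

In each of the four cases the caloron correspondence is an equivalence between
\begin{itemize}
\item $G$-bundles $\wP \to Y$ of type $Q$, and
\item $H$-bundles $P \to M$ with an identification $P \times_H X \simeq Y$ of bundles with structure group $\bar H$.
\end{itemize}
The last phrase means that each map $x \mapsto [p,x]$ becomes a frame. In the product cases there is exactly one such identification, so it can be ignored. The morphisms are, respectively, the isomorphisms over $Y$ preserving any framing, and the isomorphisms over $M$ compatible with the identifications.

\begin{remark}
In the framed case one may instead start with a $\Diff^Q(X)$-fibration with a section $s$, and ask that every frame sending $x_0$ to $s(m)$ lift to an equivariant map sending $q_0$ to $\tilde s(m)$. This is no more general. Comparing lifts shows that these frames form a $\Diff_0^Q(X)$-orbit, and since $X$ is connected, any local trivialisation of $Y$ can be corrected near a given point, using flows on $X$, so that $s(m) = (m,x_0)$.
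\end{remark}

\section{Construction of the correspondences}
\label{sec:construction}

\subsection{Smooth structures}
Let $\cA$ be the affine space of connection one-forms on $Q$ and $\Gamma_G(Q,TQ)$ the space of $G$-invariant vector fields, both with the $C^\infty$ topology. We use the standard smooth structure on $H$, through the following two properties.
\begin{itemize}
\item[(L)] $H$ is a Fr\'echet Lie group. Differentiating its action on $Q$ identifies its Lie algebra $\fh$, as a Fr\'echet space, with the fields in $\Gamma_G(Q,TQ)$ which are killed by $\pi_*$ in the product cases and vanish at $q_0$ in the framed cases.
\item[(E)] A map from a Fr\'echet manifold $N$ to $H$, $\fh$ or $\cA$ is smooth if and only if the associated map $N \times Q \to Q$, $N \times Q \to TQ$ or $N \times TQ \to \fg$ is smooth.
\end{itemize}
For (L) see \cite{ACMM}, or apply \cite[Theorems A and B]{SW1} and \cite[Theorem C]{SW2} to the groupoid $(Q \times Q)/G$ and to its bundle of isotropy groups. These results realise $H$ as a submanifold of a manifold of maps on $X$, so (E) is the usual exponential law \cite[\S 42]{KM}.

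\subsection{Local triviality}
A {\em chart} for $\wP$ over an open set $U \subset M$ is a diffeomorphism $\theta \colon U \times Q \to \wP_U$ such that each $\theta_m = \theta(m,\,\cdot\,)$ is a frame at $m$. Charts are supplied by the usual parallel transport argument.

\begin{lemma}
\label{lem:charts}
If $\wP$ has type $Q$, there is a chart around every point of $M$.
\end{lemma}

\begin{proof}
Take the point to be the origin of a convex coordinate neighbourhood $U$ over which $Y$ is trivialised by frames as $U \times X$. As $X$ is compact, after shrinking $U$ there are a finite open cover $\{W_i\}$ of $X$ and sections $\sigma_i$ of $\wP$ over $U \times W_i$. In the framed cases, whenever $x_0 \in W_i$, multiply $\sigma_i$ by a map $U \to G$ so that $\sigma_i(m,x_0) = \tilde s(m)$. A partition of unity on $X$ patches the flat connections defined by the $\sigma_i$ into a connection on $\wP_U$, for which $\tilde s$ is horizontal.

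Choose a frame $f$ covering $x \mapsto (0,x)$, and let $\theta(m,q)$ be the parallel transport of $f(q)$ along $t \mapsto (tm,\pi(q))$, $0 \le t \le 1$. Then $\theta$ is a smooth\footnote{Smoothness of a map between Fr\'echet manifolds can be tested on smooth curves \cite{KM}. So even for infinite-dimensional $M$ this is just the smooth dependence of an ordinary differential equation in $G$ on a real parameter.} map of $G$-bundles over $U \times X$, hence an isomorphism, and in the framed cases $\theta(m,q_0) = \tilde s(m)$.
\end{proof}

\subsection{The correspondence for bundles}
Let $\cC(\wP)$ be the set of all frames of $\wP$, with $H$ acting by precomposition, and let $\cC^{-1}(P) = P \times_H Q$.

\begin{proposition}
\label{prop:bundles}
In all four cases $\cC$ and $\cC^{-1}$ are inverse equivalences between the categories of Section \ref{sec:description}.
\end{proposition}

\begin{proof}
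If $f$ and $f'$ are frames at $m$ then $f^{-1}f' \in H$. Hence a chart $\theta$ gives an equivariant bijection $U \times H \to \cC(\wP)_U$, $(m,\psi) \mapsto \theta_m \psi$. Two charts differ by $(m,q) \mapsto (m,h(m)(q))$, where $h$ is a smooth $H$-valued function by (E), and the two bijections differ by $(m,\psi) \mapsto (m,h(m)\psi)$. So $\cC(\wP)$ is a principal $H$-bundle.

Conversely, a trivialisation of $P$ over $U$ identifies $P \times_H Q \to P \times_H X \simeq Y$ over $U$ with $U \times Q \to U \times X$. So $P \times_H Q$ is a $G$-bundle over $Y$, with framing $[p,q_0]$ in the framed cases. It has type $Q$ because the frames of $Y$ are the maps $x \mapsto [p,x]$, and these are covered by $q \mapsto [p,q]$.

In these trivialisations the natural maps
\begin{align*}
\cC(\wP) \times_H Q &\to \wP, & [f,q] &\mapsto f(q), \\
P &\to \cC(P \times_H Q), & p &\mapsto (q \mapsto [p,q])
\end{align*}
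are the identity, so they are isomorphisms. Dividing the first by $G$ gives the required identification $\cC(\wP) \times_H X \simeq Y$, namely $[f,x] \mapsto \bar f(x)$, and both maps are compatible with it.
\end{proof}

\section{The correspondences with connections and Higgs fields}
\label{sec:connections}

\subsection{Notation}
By Proposition \ref{prop:bundles} we may take $P = \cC(\wP)$. The quotient map $P \times Q \to P \times_H Q = \wP$ is then the evaluation $e(f,q) = f(q)$. If $\rho \in T_fP$ is the velocity of a path $f_t$, let $\rho(q)$ and $\bar\rho(x)$ be the velocities of $f_t(q)$ and $\bar f_t(x)$. Thus
\begin{equation}
\label{eq:ev}
e_*(\rho,\zeta) = \rho(q) + f_*\zeta \qquad (\zeta \in T_qQ).
\end{equation}

Let $V\wP$ and $VY$ be the kernels of $T\wP \to TM$ and $TY \to TM$. Note that $V\wP$ consists of all vectors tangent to the manifolds $\wP_m$, and so contains $\ker \pi_*$. A connection $a$ on $Y \to M$ is given by a smooth linear projection $v_a$ of $TY$ onto $VY$. A principal connection on $P$ is written as an $\fh$-valued one-form $A$, so that $A_f(\rho)(q) \in T_qQ$. It {\em induces} the connection on the associated bundle $Y$ whose horizontal vectors are the $\bar\rho(x)$ with $A_f(\rho) = 0$.

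\begin{definition}
A {\em Higgs field} on $P$ is a smooth map $\Phi \colon P \to \cA$ such that $\Phi(f\psi) = \psi^*\Phi(f)$ for all $\psi \in H$.
\end{definition}

Write $\Phi^r(f)_q \colon T_{\pi(q)}X \to T_qQ$ for the horizontal lift of $\Phi(f)$, and $\iota_q \colon \fg \to T_qQ$ for the infinitesimal action. Since $\psi$ carries horizontal lifts for $\psi^*\Phi(f)$ to horizontal lifts for $\Phi(f)$, the condition on $\Phi$ can also be written $\Phi^r(f\psi) = \Ad(\psi^{-1})\, \Phi^r(f) \Ad(\bar\psi)$. Both forms are used in \cite{HMV}.

\subsection{Connections and Higgs fields on the frame bundle}
An {\em invariant projection} is a smooth linear projection $v$ of $T\wP$ onto $V\wP$ which commutes with $G$. A {\em fibrewise connection} is a smooth map $\varphi \colon V\wP \to \fg$ which restricts to a connection one-form on each $\wP_m \to Y_m$. In a chart, for $(\nu,\zeta) \in T_mU \times T_qQ$, they take the form
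\begin{equation}
\label{eq:local}
v(\nu,\zeta) = \big(0,\ \zeta + \alpha(\nu)(q)\big), \qquad \varphi(0,\zeta) = \varphi_m(\zeta).
\end{equation}
By (E), $\alpha$ is an arbitrary one-form on $U$ with values in $\Gamma_G(Q,TQ)$, and $m \mapsto \varphi_m$ is an arbitrary smooth map $U \to \cA$. Call $v$ {\em admissible} if $\alpha$ takes values in $\fh$ in every chart. For $H = \Aut(Q)$ this is no restriction.

\begin{proposition}
\label{prop:frame}
The formulas
\begin{equation}
\label{eq:frame}
f_*\big(A_f(\rho)(q)\big) = v\big(\rho(q)\big), \qquad \Phi(f) = f^*\varphi
\end{equation}
define bijections from admissible invariant projections $v$ to connections $A$ on $P$, and from fibrewise connections $\varphi$ to Higgs fields $\Phi$.
\end{proposition}

\begin{proof}
In a chart write $f = (m,\psi) \in U \times H$ and $\rho = (\nu,\dot\psi)$. Then $\rho(q) = (\nu,\dot\psi(q))$, so $A_f(\rho)(q) = \psi_*^{-1}\big(\dot\psi(q) + \alpha(\nu)(\psi(q))\big)$. Thus \eqref{eq:frame} reads
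$$
A = \psi^{-1}d\psi + \Ad(\psi^{-1})\,\alpha, \qquad \Phi(m,\psi) = \psi^*\varphi_m .
$$
In particular $\alpha$ is $\fh$-valued exactly when $A$ is, a condition independent of the chart. Now these are the general expressions for a connection and a Higgs field on $U \times H$ in terms of their restrictions to $U \times \{1\}$, which can be prescribed freely. So both maps are bijective over the domain of any chart. As \eqref{eq:frame} does not involve the chart, the local inverses agree on overlaps.
\end{proof}

\subsection{Factorising a connection}
The next step concerns only $\wP \to Y \to M$.

\begin{proposition}
\label{prop:factor}
The equations
\begin{equation}
\label{eq:factor}
\varphi = \wA|_{V\wP}, \qquad \wA \circ v = \wA, \qquad \pi_* \circ v = v_a \circ \pi_*
\end{equation}
define a bijection between pairs $(\wA,a)$ of connections on $\wP \to Y$ and $Y \to M$, and pairs $(v,\varphi)$ of an invariant projection and a fibrewise connection.
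\end{proposition}

\begin{proof}
Suppose $(\wA,a)$ is given. The map $(\wA,\pi_*)$ identifies $T\wP$ equivariantly with $\fg \oplus \pi^*TY$, and $V\wP$ with $\fg \oplus \pi^*VY$. The first equation defines a fibrewise connection. The other two say precisely that $v = \id \oplus\, v_a$, and this is an invariant projection.

Suppose $(v,\varphi)$ is given. The first two equations have the unique solution $\wA = \varphi \circ v$. This is a connection one-form because $v$ commutes with $G$ and is the identity on $\ker \pi_*$. For the same two reasons $v$ descends to $TY = (T\wP/\ker\pi_*)/G$. So the third equation has a unique solution $v_a$, which is a projection onto $\pi_*V\wP = VY$.
\end{proof}

\subsection{The unframed correspondence for fibrations}
Composing the two bijections gives the main result.

\begin{theorem}
\label{thm:fibration}
Let $H = \Aut(Q)$, and let $\wP \to Y$ and $P \to M$ correspond. There is a natural bijection between pairs $(\wA,a)$ of connections on $\wP \to Y$ and $Y \to M$, and pairs $(A,\Phi)$ of a connection and a Higgs field on $P$. It is given as follows.
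\begin{itemize}
\item Starting from $(\wA,a)$, and writing $x = \pi(q)$, we have $\Phi(f) = f^*\wA$ and
\begin{equation}
\label{eq:forward}
A_f(\rho)(q) = \iota_q\big(\wA(\rho(q))\big) + \Phi^r(f)_q\big(\bar f_*^{-1} v_a(\bar\rho(x))\big).
\end{equation}
\item Starting from $(A,\Phi)$, the connection $a$ is the one induced by $A$, and the one-form
\begin{equation}
\label{eq:backward}
\widetilde\omega_{(f,q)}(\rho,\zeta) = \Phi(f)_q\big(A_f(\rho)(q) + \zeta\big)
\end{equation}
on $P \times Q$ descends to the connection $\wA$.
\end{itemize}
Consequently, for each $a$, isomorphism classes of $G$-bundles over $Y$ of type $Q$ with connection correspond bijectively to isomorphism classes of $\Aut(Q)$-bundles $P \to M$ with a connection, a Higgs field and an identification $P \times_{\Aut(Q)} X \simeq Y$ under which the connection induces $a$.
\end{theorem}

\begin{proof}
Propositions \ref{prop:factor} and \ref{prop:frame} give bijections
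$$
(\wA,a) \longleftrightarrow (v,\varphi) \longleftrightarrow (A,\Phi),
$$
and it remains to read off the formulas from \eqref{eq:frame} and \eqref{eq:factor}.

First, $\Phi(f) = f^*\varphi = f^*\wA$. On the vector $A_f(\rho)(q) = f_*^{-1}v(\rho(q))$ this form takes the value $\wA(\rho(q))$, and $\pi_*$ takes the value $\bar f_*^{-1}v_a(\bar\rho(x))$. So \eqref{eq:forward} is the decomposition of that vector into vertical and horizontal parts.

Next, if $A_f(\rho) = 0$ then $v_a(\bar\rho(x)) = \pi_*v(\rho(q)) = 0$. The horizontal spaces induced by $A$ therefore lie in those of $a$, and they are equal since both are complements to $VY$. By \eqref{eq:ev},
$$
(e^*\wA)(\rho,\zeta) = \varphi\big(v(\rho(q) + f_*\zeta)\big) = \varphi\big(f_*(A_f(\rho)(q) + \zeta)\big) = \widetilde\omega_{(f,q)}(\rho,\zeta),
$$
which says that $\widetilde\omega$ descends to $\wA$.

Finally, an isomorphism $u \colon \wP \to \wP'$ over $Y$ acts on frames by $f \mapsto u \circ f$ and preserves the relations \eqref{eq:frame} and \eqref{eq:factor}. So the bijection is natural, and the last assertion follows from Proposition \ref{prop:bundles}.
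\end{proof}

\begin{remark}
One can equally regard $a$ as a principal connection on the frame bundle of $Y$, with one-form $\bar\rho \mapsto \bar f_*^{-1} \circ v_a \circ \bar\rho$. The two notions agree by the proof of Proposition \ref{prop:frame} with $X$ and $\Diff^Q(X)$ in place of $Q$ and $H$. Applying $\pi_*$ to \eqref{eq:forward} shows that this one-form is the projection of $A$.
\end{remark}

For the other three groups the same proof gives the same formulas, and a natural bijection between all pairs $(A,\Phi)$ and those pairs $(\wA,a)$ for which $v$ is admissible. It only remains to see which pairs these are.

\subsection{The unframed correspondence for products}
Let $H = \cG$ and $Y = M \times X$. We use $\iota$ to identify $\fh$ with the equivariant maps $Q \to \fg$.

\begin{theorem}
\label{thm:product}
Connections $\wA$ on $\wP \to M \times X$ are in natural bijection with pairs $(A,\Phi)$ of a connection and a Higgs field on the $\cG$-bundle $P \to M$. In one direction
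$$
\Phi(f) = f^*\wA, \qquad A_f(\rho)(q) = \wA(\rho(q)),
$$
and in the other the one-form
$$
\widetilde\omega_{(f,q)}(\rho,\zeta) = A_f(\rho)(q) + \Phi(f)_q(\zeta)
$$
descends to $\wA$. This gives a bijection on isomorphism classes.
\end{theorem}

\begin{proof}
Charts cover the identity of $U \times X$, so \eqref{eq:local} and \eqref{eq:factor} give $v_a(\nu,0) = \big(0,\pi_*(\alpha(\nu)(q))\big)$. Hence $v$ is admissible exactly when $a$ is the product connection. Since $\bar\rho(x)$ has the form $(\nu,0)$, the second term of \eqref{eq:forward} then vanishes, and \eqref{eq:backward} takes the stated form because $\Phi(f)_q \circ \iota_q = \id$.
\end{proof}

\subsection{The framed correspondences}
A connection $\wA$ is {\em framed} if $\tilde s^*\wA = 0$, and a connection $a$ is {\em framed} if $v_a \circ s_* = 0$.

\begin{theorem}
\label{thm:framed}
Theorems \ref{thm:fibration} and \ref{thm:product} hold with $\Aut_0(Q)$ and $\cG_0$ in place of $\Aut(Q)$ and $\cG$, when $\wP$, $\wA$ and $a$ are taken to be framed.
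\end{theorem}

\begin{proof}
In a chart $\tilde s(m) = (m,q_0)$, so $v(\tilde s_*\nu) = (0,\alpha(\nu)(q_0))$. By \eqref{eq:factor}, the isomorphism $(\wA,\pi_*)$ sends this vector to $\big(\wA(\tilde s_*\nu),\, v_a(s_*\nu)\big)$. Hence the fields $\alpha(\nu)$ vanish at $q_0$ exactly when $\wA$ and $a$ are both framed. This is admissibility for $\Aut_0(Q)$. For $\cG_0$ we need in addition, as in Theorem \ref{thm:product}, that $a$ be the product connection, which is framed.
\end{proof}

\end{document}
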